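# A short proof of Vistoli's theorem on the minimal normal compactification of a polynomial

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $C$ be a closed curve in $\mathbf A^2$ isomorphic to $\mathbf A^1$, over an algebraically closed field $\kappa$. If the characteristic does not divide the degree of $C$, some automorphism of the plane takes $C$ to a line. This is due to Suzuki ([Su1]) over $\mathbf C$ and to Abhyankar and Moh ([AM]) in general. Later proofs include [AB] and [Pa]. For the wider class of curves with one place at infinity, see [Mo], [Ga] and [Su2].

In [Vi], Vistoli deduced the embedding theorem from a statement about an arbitrary primitive polynomial $f$. Let $X$ be the minimal normal compactification of $f$, and $E_1,\dots,E_r$ the components of $X\setminus\mathbf A^2$. Write $e_i$ for the degree of $E_i$ over $\mathbf A^1$ and $\delta_i$ for its Cartier index. He showed that the $E_i$ are disjoint affine lines, and that in characteristic 0 the numbers $\delta_ie_i$ have no common factor (Theorem 1). In characteristic $p$ their greatest common divisor is a power of $p$ dividing $\deg f$ (Theorem 2).

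His proof identifies $\operatorname{Pic}X$ with $\mathrm H^2(X,\mathbf Z)$ through Lipman's theory of rational singularities, and then studies this group with the Leray spectral sequence and a vanishing theorem for constructible sheaves. The version in characteristic $p$ needs $\ell$-adic cohomology, and its details are left to the reader. He also points out that over $\mathbf C$ the result can be extracted from the link theory of Eisenbud and Neumann ([EN], [AB]).

We give one proof for all characteristics, using none of these theories. It rests on two observations. First, if $f$ has a pole of order $m$ along a divisor at infinity, truncating a transversal arc gives a curve in $\mathbf A^2$ which is closed in $X$, and so is a Cartier divisor, and whose degree over $\mathbf A^1$ is $m+N\deg f$. Here $N$ is any large integer. Hence the greatest common divisor of the $\delta_ie_i$ divides every such $m$. Second, the polar divisor of $f$ is supported on a tree of rational curves, so it is not divisible by any prime other than the characteristic.

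The same truncated arcs show that the $E_i$ are smooth. We also obtain that $X$ is smooth whenever $r=1$, in any characteristic, which is announced without proof in [Vi].

## 2. Acknowledgments

The theorems and their consequences are Vistoli's, except for the equality $g=\gcd(e_1,\dots,e_r)$ in Theorem 2 in positive characteristic. That $\gcd(e_1,\dots,e_r)=1$ over $\mathbf C$ is well known (see the introduction of [CD]).

The tools are classical too. Arguments with the tree at infinity are standard (see [Ka]). Curves transversal to an exceptional divisor, called curvettes, and quotients of their equations, are familiar in the theory of dicritical divisors (see [ALM] and its references). Lemma 4 is the old argument, going back to Kodaira, that a simply connected fiber is not multiple (compare [BPV], III.8). The contribution here is to use curvettes to reduce Vistoli's theorem to that fact.

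## 3. The results

Let $\kappa$ be algebraically closed, of characteristic exponent $p$ (so $p=1$ in characteristic 0). Let $f\in\kappa[x,y]$ have degree $d\ge1$, and suppose that it is *primitive*, meaning that $f-c$ is irreducible for all but finitely many $c\in\kappa$.

Let $X'$ be the normalization of the closure of the graph of $f$ in $\mathbf P^2\times\mathbf P^1$. The minimal normal compactification $\overline f\colon X\to\mathbf A^1$ is the part of $X'$ over $\mathbf A^1\subset\mathbf P^1$. The set $E=X\setminus\mathbf A^2$ is the support of the pullback of the line at infinity. Denote its components by $E_1,\dots,E_r$ and their degrees over $\mathbf A^1$ by $e_1,\dots,e_r$. Let $\delta_i$ be the positive generator of the group of integers $n$ for which $nE_i$ is Cartier; we shall see that this group is nonzero. Put
$$g=\gcd(\delta_1e_1,\dots,\delta_re_r).$$

**Theorem 1.** *In characteristic 0, the $E_i$ are mutually disjoint copies of $\mathbf A^1$, and $g=1$.*

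We recall from [Vi] how this is applied.

**Corollary 1.** *In characteristic 0, if $r=1$ then every fiber of $\overline f$ is integral, and is smooth where it meets $E$. One has $r=1$ as soon as some fiber of $f$ has a single branch at infinity.*

**Proof.** If $r=1$ then $\delta_1=e_1=1$. Thus $E$ cuts each fiber in one reduced point, which is a Cartier divisor on the fiber and hence a smooth point of it. Every component of the fiber is complete, so it contains this point. The fiber is therefore irreducible and generically reduced, and it has no embedded points because $X$ is normal. For the last assertion, the disjoint curves $E_i$ all meet the closure of each fiber of $f$. ∎

**The Suzuki–Abhyankar–Moh theorem.** *In characteristic 0, every closed curve $C\simeq\mathbf A^1$ in $\mathbf A^2$ is the image of a line under an automorphism of $\mathbf A^2$.*

**Proof.** The equation $f$ of $C$ is irreducible, hence primitive by Bertini's theorem. By Corollary 1 the fiber of $\overline f$ over 0 is $\mathbf P^1$. The other fibers are integral and, by flatness, of arithmetic genus 0. So $X$ is a $\mathbf P^1$-bundle with section $E$. Then $f$ is an $\mathbf A^1$-bundle over $\mathbf A^1$, and such a bundle is trivial. ∎

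Theorem 1 is the case $p=1$ of the following statement.

**Theorem 2.** *In any characteristic, the $E_i$ are mutually disjoint copies of $\mathbf A^1$, and $g$ is a power of $p$ dividing $d$. Moreover $g=\gcd(e_1,\dots,e_r)$.*

In particular, the two applications above hold, with the same proofs, whenever $d$ is prime to $p$. Without that hypothesis we still have the following.

**Corollary 2.** *If $r=1$, then $X$ is smooth.*

Indeed $\delta_1e_1=g=e_1$, so the smooth curve $E$ is a Cartier divisor.

**Proof of Theorems 1 and 2.** Besides elementary intersection theory on blowups of the plane, we use two textbook facts.

(a) If a projective surjective morphism from an integral variety to a normal variety has connected general fiber, then all its fibers are connected (Stein factorization; [Ha], III.11).

(b) Every finite étale cover of $\mathbf P^1$ is trivial ([Ha], IV.2.5.3).

After a linear change of coordinates, $y^d$ occurs in $f$. Then $o=[0:1:0]$ is not a point of indeterminacy of $f\colon\mathbf P^2\dashrightarrow\mathbf P^1$. Blow up points of indeterminacy until $f$ becomes a morphism $\varphi\colon Y\to\mathbf P^1$. We regard $o$ as a point of $Y$, and write $L$ for the proper transform of the line at infinity.

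By induction on the number of blowups, $D=Y\setminus\mathbf A^2$ is a *tree*: a simple normal crossing union of copies of $\mathbf P^1$ whose dual graph is a tree. The polar divisor
$$F=\varphi^*(\infty)=\sum m_BB$$
is supported on $D$, and $m_L=d$. It is connected by (a), so its support is also a tree.

The natural birational morphism $\rho\colon Y\to X'$ has connected fibers, again by (a). A component of $D$ on which $\varphi$ is constant is either $L$, which lies over $\infty$, or is contracted by $\rho$. The remaining components are the proper transforms $H_1,\dots,H_r$ of the closures of $E_1,\dots,E_r$, and $H_i\cdot F=e_i$.

**Lemma 1.** *Let $a$ be a point lying on exactly one component $B$ of $D$. For every large $N$ there is an effective divisor $C$ on $Y$ that meets $D$ only at $a$ and $o$, and satisfies*
$$C\cdot Z=z_B+Nz_L$$
*for every divisor $Z=\sum z_AA$ supported on $D$.*

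**Proof.** Choose a formal arc in $Y$, centered at $a$ and transversal to $B$. Its generic point lies in $\mathbf A^2$, so it is given by a pair of Laurent series $\alpha=(\sum x_js^j,\sum y_js^j)$. The Laurent polynomials
$$\gamma(s)=\Bigl(\,\sum_{j<N}x_js^j,\ \ \sum_{j<N}y_js^j+s^N\Bigr)$$
define a morphism $\gamma\colon\mathbf P^1\to Y$ that sends $\mathbf P^1\setminus\{0,\infty\}$ into $\mathbf A^2$.

The functions $x/y$ and $1/y$ are local coordinates at $o$, and $1/y$ is a local equation of $L$. Hence $\gamma(\infty)=o$, and $\gamma$ meets $L$ there to order $N$.

To see what happens at $s=0$, take an affine neighborhood $U$ of $a$ and generators $w_1,\dots,w_k$ of its coordinate ring, with $w_1$ an equation of $B$. Choose $Q\in\kappa[x,y]$ with $Q(\alpha)\ne0$ and $\{Q\neq0\}\subset U$, so that $w_j\in\kappa[x,y,1/Q]$. As $N$ grows, $\gamma$ tends to $\alpha$ in the $s$-adic topology. So for large $N$ we have $Q(\gamma)\neq0$ and $w_j(\gamma)\equiv w_j(\alpha)\pmod{s^2}$ for all $j$. Hence $\gamma(0)=a$, and $\gamma$ meets $B$ there to order 1.

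Take $C=\gamma_*[\mathbf P^1]$; then $C\cdot Z=\deg\gamma^*Z=z_B+Nz_L$. ∎

**Lemma 2.** *The $E_i$ are mutually disjoint copies of $\mathbf A^1$.*

**Proof.** Each $H_i$ meets the connected curve $F$. It does so in only one point, since $D$ has no loops. Thus $H_i\setminus F\simeq\mathbf A^1$. If $q\in E_i\cap E_j$ with $i\ne j$, then $\rho^{-1}(q)$ is a connected closed subset of $D\setminus F$ that joins $H_i$ to $H_j$. These curves are also joined through $F$, so $D$ would have a loop. Hence the $E_i$ are disjoint.

It remains to invert the surjection $\rho\colon H_i\setminus F\to E_i$. Choose $a,b\in H_i$, lying on no other component of $D$, with $\rho(a)\neq\rho(b)$. Let $C_a$ and $C_b$ be given by Lemma 1, with the same $N$. Then $C_a-C_b$ is orthogonal to every component of $D$. These components generate $\operatorname{Pic}Y$, because $\kappa[x,y]$ is factorial, and the intersection form on $\operatorname{Pic}Y$ is nondegenerate, because $Y$ is an iterated blowup of $\mathbf P^2$. So $C_a-C_b$ is the divisor of a rational function $u$.

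On $H_i$ the function $u$ has divisor $a-b$, so it is an isomorphism $H_i\to\mathbf P^1$. On $X$, its divisor of zeros meets $E_i$ only at $\rho(a)$, and its divisor of poles meets $E_i$ only at $\rho(b)$. Since $X$ is normal, $u$ or $1/u$ is regular at each point of $E_i$. Thus $u$ defines a morphism $E_i\to\mathbf P^1\simeq H_i$, and this is the required inverse. ∎

By disjointness, $\sum n_iE_i$ is Cartier if and only if each $n_iE_i$ is. Applied to the pullback of the line at infinity, this shows that the $\delta_i$ exist.

Let $m$ be the greatest common divisor of the multiplicities $m_B$ of $F$. Two more facts are needed.

**Lemma 3.** *The integer $g$ divides $m$.*

**Lemma 4.** *No prime $\ell\ne p$ divides $m$.*

Granting these, $g$ is a power of $p$ and divides $m_L=d$. Also $m$ divides each $e_i=H_i\cdot F$, so
$$g\mid m\mid\gcd(e_1,\dots,e_r)\mid g,$$
and the three numbers are equal. With Lemma 2, this gives both theorems.

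**Proof of Lemma 3.** Let $B$ be a component of $F$, and apply Lemma 1 to a general point $a\in B$. Let $h\in\kappa[x,y]$ be an equation of the divisor $C|_{\mathbf A^2}$. On $Y$ we have $\operatorname{div}h=C-Z$, with $Z$ supported on $D$. Call $n_i$ the coefficient of $H_i$ in $Z$.

Both $a$ and $o$ lie over $\infty$, so $\rho(C)$ does not meet $E$. Hence $1/h$ is an equation of $\sum n_iE_i$ in a neighborhood of $E$, and so $\delta_i$ divides $n_i$ for each $i$. The components of $D$ other than the $H_i$ lie in fibers of $\varphi$, and are therefore orthogonal to $F$. It follows that
$$m_B+Nd=C\cdot F=Z\cdot F=\sum n_ie_i\equiv0\pmod g.$$
This holds for two consecutive values of $N$, so $g$ divides $d$ and $m_B$. ∎

**Proof of Lemma 4.** Suppose that $\ell$ divides $m$. On $V=Y\setminus\varphi^{-1}(0)$, the function $t=1/f$ is a projective morphism to $\mathbf A^1$, with divisor $F$. Since $f$ is primitive, $t$ is not an $\ell$-th power in $\kappa(x,y)$. Let $W$ be the normalization of $V$ in the field obtained by adjoining $w=t^{1/\ell}$.

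Locally on $V$ we have $t=\varepsilon z^\ell$, where $\varepsilon$ is a unit and $z$ is an equation of $F/\ell$. There $W$ is obtained by adjoining the $\ell$-th root $w/z$ of $\varepsilon$. As $\ell\neq p$, the cover $W\to V$ is étale of degree $\ell$. By (b) it is trivial over each component of the tree $F_{\rm red}$. Attaching the components one at a time, each at a single point, we see that it is trivial over $F_{\rm red}$. So the fiber of $w\colon W\to\mathbf A^1$ over 0 has $\ell$ connected components.

But $w$ is projective, and its fiber over $c\ne0$ is isomorphic to $t^{-1}(c^\ell)$, which is connected. This contradicts (a), and completes the proof of the lemma and of the theorems. ∎

**Note.** The proof identifies $g$ in every characteristic: it is the multiplicity $m$ of the fiber of $\varphi$ at infinity. The characteristic enters only when we take an $\ell$-th root of a unit in Lemma 4.
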